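# Information-Directed Sampling: Learning Failures under Tied Arms

Claude

*Autonomous unpublished manuscript*

## Abstract

Information-directed sampling (IDS) is a Bayesian bandit algorithm that minimizes the ratio of squared expected regret to information gain. Russo and Van Roy asked whether it attains the Lai–Robbins regret bound when the arms are independent. We answer this question for Gaussian bandits, on every instance and for every independent Gaussian prior. If the best and the second-best arm are both unique, IDS attains the bound with the exact constant. If the best arm is unique and second place is tied, its regret is $\sqrt T\exp(-\Theta(\ln^{2/3}T))$. If first place is tied, its regret is asymptotically half of the bound.

In particular, IDS is not consistent with three or more arms. We also derive polynomial regret for Bernoulli rewards. The negative results adapt a technique developed for myopic social learning, which combines anti-concentration for the best arm with a martingale argument for its rivals.

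## 1 Introduction

A bandit algorithm must decide how much reward to give up in exchange for information. *Information-directed sampling* (IDS), due to Russo and Van Roy (2014, 2018), makes this exchange explicit. In each round it randomizes over the arms so as to minimize the squared expected regret divided by the information gained about the identity of the best arm.

The guarantees for IDS are Bayesian: they average over instances drawn from the prior. On a fixed instance, the benchmark is the bound of Lai and Robbins (1985). Call an algorithm *consistent* if its regret is $T^{o(1)}$ on every instance. A consistent algorithm has regret at least $(\mathrm{LR}(\mu)-o(1))\ln T$, for an explicit constant $\mathrm{LR}(\mu)$. Russo and Van Roy (2018) ask **whether IDS attains this bound for independent arms**, and report simulations suggesting that it does. To our knowledge, the question has remained open.

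We approach it through the work of Banihashem, Hajiaghayi, Shin and Slivkins (2023) on myopic agents. They obtain a *learning failure*, in which the best arm is almost never chosen, from two independent events. The best arm starts out unlucky, and a worse arm keeps looking good for the rest of the run. IDS explores deliberately, so one worse arm cannot hold its attention for long. We show that two equally good ones can.

**Our model.** There are $K$ arms with unit-variance Gaussian rewards and fixed means. IDS uses the correct likelihood, an arbitrary independent Gaussian prior, and exact computations. We cover both of its standard versions, based on mutual information and on variance.

**Our results.** The regret of IDS is determined by the ties at the top of the instance.

| Rewards | Instance | Regret | Result |
|---|---|---|---|
| Gaussian | best and second-best arms unique | $(1+o(1))\,\mathrm{LR}(\mu)\ln T$ | Thm. 5.1(a) |
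| Gaussian | best arm unique, second place tied | $\sqrt T\exp(-\Theta(\ln^{2/3}T))$ | Thms. 4.1, 5.1(b) |
| Gaussian | first place tied | $(\frac12+o(1))\,\mathrm{LR}(\mu)\ln T$ | Thm. 5.1(c) |
| Bernoulli | means $(0.3,0.2,0.2)$, for example | at least $T^{0.2}$ for large $T$ | Thm. 6.1 |

Here is the intuition for the failure. Suppose bad luck leaves the best arm with posterior probability $\delta$ of being the best. This happens with probability slightly below $\delta$. Thompson sampling would return to the arm after about $1/\delta$ rounds, at a bounded expected cost.

IDS instead compares information per unit of regret. The neglected arm offers about $\delta$. After $t$ rounds, two tied arms offer about $1/t$ information for $1/\sqrt t$ regret, which is a better deal until $t\approx1/\delta^2$. Taking $\delta\approx T^{-1/2}$ gives regret of about $\sqrt T$.

**Discussion: significance.** The answer to the question is positive for two arms and for almost every instance, and negative in general. The failing instances include the standard test case of one good arm and several identical bad ones. An exact tie is not needed: a difference of $\zeta$ between the second and third means causes the same failure at horizons up to $\zeta^{-2}$.

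**Technical novelty.** For myopic agents, it suffices that a rival arm stays above a threshold. Here two rivals must stay statistically indistinguishable, however the algorithm divides its samples between them. For the upper bounds, we show that the information ratio limits the sum of *squared* posterior regrets on every instance. In the absence of ties, it limits the sum of the regrets themselves. This difference produces the two exponents.

**Map of the paper.** Section 3 defines the model. Section 4 derives the learning failure, and Section 5 proves the remaining Gaussian bounds. Section 6 treats Bernoulli rewards. Auxiliary lemmas are proved in the appendix.

## 2 Related Work

**Information-directed sampling.** Russo and Van Roy (2016, 2018) bound the information ratio and deduce Bayesian regret of order $\sqrt T$. Frequentist guarantees exist for modified algorithms (Kirschner and Krause, 2018; Neu, Papini and Schwartz, 2024). Closest to us, Kirschner, Lattimore, Vernade and Szepesvári (2021) design an asymptotically optimal variant by replacing both the regret estimates and the information gain. We analyze the original algorithm. Our inequality (3.4) is their observation that IDS is almost greedy. Summing information gains along a single run also comes from this line of work.

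**Bayesian algorithms on fixed instances.** The Lai–Robbins bound is attained by Thompson sampling (Kaufmann, Korda and Munos, 2012; Korda, Kaufmann and Munos, 2013) and by Bayes-UCB (Kaufmann, 2018). Lattimore (2016) proves logarithmic regret for the finite-horizon Gittins index. Like Kaufmann, Korda and Munos, we first show that an optimal arm is rarely neglected. Honda and Takemura (2014) show that Thompson sampling can have polynomial regret under certain priors when variances are unknown. Our Gaussian failure occurs with known variance and under every independent Gaussian prior.

**The greedy algorithm.** The two-event argument of Sections 4 and 6 is from Banihashem et al. (2023). Slivkins, Xu and Zuo (2025) extend it to structured bandits. Zhou, Li and Wang (2026) study greedy policies through their probability of absorption at a suboptimal arm.

## 3 Our model and preliminaries

There are $K\ge2$ arms with fixed means $\mu_1,\dots,\mu_K$, not all equal. Choosing arm $a$ yields an independent $\mathcal N(\mu_a,1)$ reward. Let $\mu^*=\max_a\mu_a$ and $\Delta_a=\mu^*-\mu_a$. Let $N_a(t)$ count the samples of arm $a$ before round $t$. Define
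$$\mathrm{Regret}(T)=\sum_a\Delta_a\,\mathbb E[N_a(T+1)],\qquad \mathrm{LR}(\mu)=\sum_{a:\,\Delta_a>0}\frac2{\Delta_a}.$$

The algorithm models the means as independent variables $\theta_a\sim\mathcal N(\nu_a,1/\kappa_a)$, with arbitrary $\nu_a\in\mathbb R$ and $\kappa_a>0$. In round $t$, the posterior of $\theta_a$ is $\mathcal N(m_a,1/p_a)$, where $p_a=\kappa_a+N_a(t)$. We write $\mathbb P_t,\mathbb E_t$ for the posterior and $\Pr,\mathbb E$ for the actual run. The round is omitted from the notation when clear.

Let $A^*=\arg\max_a\theta_a$, $\alpha_a=\mathbb P_t[A^*=a]$ and $Y_a=\theta_a+\mathcal N(0,1)$. The *posterior regret* of arm $a$ is $r_a=\mathbb E_t[\max_b\theta_b]-m_a$. Its *information gain* $g_a$ is, depending on the version of IDS, either
$$I_t(A^*;Y_a)\qquad\text{or}\qquad v_a:=\mathrm{Var}_t\big(\mathbb E_t[\theta_a\mid A^*]\big).$$

> **Protocol 1 (IDS).** In each round $t$, compute a distribution $\pi$ over the arms that minimizes $(\pi\cdot r)^2/(\pi\cdot g)$. Draw arm $a_t\sim\pi$, observe its reward, and update the posterior.

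Any rule for choosing among the minimizers is allowed. The *leader* $j$ is an arm with the largest posterior mean. We write $\rho=r_j>0$, so that $r_a=\rho+m_j-m_a$.

### 3.1 Preliminaries

**Reward-tape.** The rewards of each arm are drawn in advance, on independent tapes. Let $W_a(k)$ be the sum of the first $k$ noise terms of arm $a$. Its posterior mean after $k$ samples is
$$m_a(k)=\mu_a+\frac{\kappa_a(\nu_a-\mu_a)+W_a(k)}{\kappa_a+k}.\tag{3.1}$$

**Constants.** The letters $c,C$ denote positive constants that can change between occurrences. They may depend on the instance, the prior, and parameters $\epsilon,\eta$ once these are fixed. They never depend on time.

**Gaussian notation.** For a standard normal $Z$, let $\bar\Phi(z)=\Pr[Z\ge z]$ and $\psi(z)=\mathbb E(Z-z)^+$. Both are decreasing, and for $z\ge0$,
$$\bar\Phi(z)\le e^{-z^2/2},\qquad \min\{\bar\Phi(z),\psi(z)\}\ge c\,(1+z)^{-2}e^{-z^2/2}.\tag{3.2}$$
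For distinct arms, put $s_{ab}=\sqrt{1/p_a+1/p_b}$ and $z_{ab}=|m_a-m_b|/s_{ab}$. Comparing two arms at a time gives
$$\rho\ge s_{aj}\,\psi(z_{aj})\ \text{ for }a\ne j,\qquad \alpha_a\le\bar\Phi(z_{ab})\ \text{ if }m_a\le m_b.\tag{3.3}$$

**Properties of IDS.** Let $h(x)=x\ln(e/x)$. This function increases on $(0,1]$ and dominates the binary entropy. Let $H$ be the posterior entropy of $A^*$.

**Lemma 3.1.** *For both versions of IDS, $0<g_a\le(2/p_a)\min\{H,h(\alpha_a)\}$. Moreover, the distribution $\pi$ chosen by IDS satisfies $(\pi\cdot r)^2\le\Gamma\,(\pi\cdot g)$ for a constant $\Gamma$.*

**Lemma 3.2.** *In every round,*
$$\textstyle\sum_a\pi_a(m_j-m_a)\le\rho,\tag{3.4}$$
$$\pi_a>0\ \Longrightarrow\ g_a\ge2\rho\,(m_j-m_a)/\Gamma,\tag{3.5}$$
$$\rho^2\le\Gamma\,(\pi\cdot g).\tag{3.6}$$

*Proof.* Let $\bar r=\pi\cdot r\ge\rho$ and $\bar g=\pi\cdot g$. Lemma 3.1 gives (3.6).

Moving $\pi$ towards arm $a$ cannot decrease the logarithm of the ratio, so $2r_a/\bar r\ge1+g_a/\bar g$. Both sides have $\pi$-average $2$, so equality holds whenever $\pi_a>0$. Taking $a=j$ yields $\bar r\le2\rho$, which is (3.4). If $\pi_a>0$, then
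$$g_a=(\bar g/\bar r)(2r_a-\bar r)\ge(\bar r/\Gamma)(2r_a-2\rho)\ge2\rho\,(m_j-m_a)/\Gamma.\qquad∎$$

## 4 Learning failures

Our main negative result says that a tie for second place can make IDS abandon the best arm.

**Theorem 4.1 (tied second place).** *Let $K\ge3$ and $\mu_1>\mu_2\ge\dots\ge\mu_K$. There is a constant $C$, depending only on $K$, the prior and an upper bound on $\max_a|\mu_a|$, with the following property. If $T\ge C$ and $\mu_2-\mu_3\le T^{-1/2}$, then with probability at least*
$$T^{-1/2}\exp(-C\ln^{2/3}T),$$
*IDS chooses arm 1 at most $\lceil\ln^{1/3}T\rceil$ times in the first $T$ rounds. Consequently,*
$$\mathrm{Regret}(T)\ge\tfrac12\Delta_2\sqrt T\exp(-C\ln^{2/3}T).$$

**Discussion.** If $\mu_2=\mu_3$, the theorem applies to one fixed instance at all large horizons, so IDS is not consistent. The failure event is rare, which makes it easy to miss in simulations.

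### 4.1 Proof overview and probability tools

By (3.5), IDS ignores an arm that trails the leader unless its information gain is comparable to $\rho$. We use anti-concentration to make the gain of arm 1 slightly smaller than $T^{-1/2}$. A martingale argument keeps $\rho$ at about $T^{-1/2}$ or above.

Define the *corridor event*
$$\mathtt{Corr}_a(L,T)=\Big\{|m_a(k)-\mu_a|\le L/\sqrt{\kappa_a+k}\ \text{ for all }0\le k\le T\Big\}.$$

**Lemma 4.2 (martingale argument).** *For $T\ge2$ and $L\ge C$, the event $\mathtt{Corr}_a(L,T)$ fails with probability at most $C(\ln T)\,e^{-L^2/5}$.*

We put $L_T=5\sqrt{\ln\ln T}$. The corridor of this width fails with probability at most $C\ln^{-4}T$.

**Lemma 4.3 (a tie keeps $\rho$ large).** *Let $T$ be large, and consider a round $t\le T$. Suppose the leader $j$ and an arm $b\ne j$ both satisfy $\mathtt{Corr}(L_T,T)$, and $\mu_b\ge\mu_j-T^{-1/2}$. Then $\rho\ge p_b^{-1/2}\ln^{-26}T$.*

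*Proof.* Since $p_b\le2T$, we have
$$m_j-m_b\le L_T\big(p_j^{-1/2}+p_b^{-1/2}\big)+T^{-1/2}\le\sqrt2\,(L_T+1)\,s_{bj}.$$
By (3.3), $\rho\ge p_b^{-1/2}\,\psi(\sqrt2(L_T+1))$. Now apply (3.2) and $e^{-L_T^2}=\ln^{-25}T$. ∎

### 4.2 Proof of Theorem 4.1

Let $\ell=\ln T$, $k=\lceil\ell^{1/3}\rceil$ and $p=\kappa_1+k$. Define $M>0$ by $pM^2=\ell+\ell^{2/3}$, so that $M=\Theta(\ell^{1/3})$. The two failure events are
$$\mathtt{Fail}_1=\{m_1(k)\le\mu_2-M-1\},\qquad \mathtt{Fail}_2=\bigcap_{a\ne1}\mathtt{Corr}_a(L_T,T).$$

**Claim 4.4.** *If both events hold, then arm 1 is chosen at most $k$ times.*

*Proof.* Consider a round $t\le T$ in which arm 1 has exactly $k$ samples. We show that $\pi_1=0$.

For $b\in\{2,3\}$ we have $m_b\ge\mu_2-CL_T$, and $L_T=o(M)$. Hence $m_b-m_1\ge M/2\ge1$, and the leader is not arm 1. Fix $b\in\{2,3\}\setminus\{j\}$. Lemma 4.3 gives $\rho\ge p_b^{-1/2}\ell^{-26}$. Lemma 3.1 and (3.3) give $g_1\le C\,h(\bar\Phi(z_{1b}))$.

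*Case $p_b<\ell^2$.* Here $\rho\ge\ell^{-27}$. Since $s_{1b}\le C$, we have $z_{1b}\ge cM$, and so $g_1\le\exp(-c\,\ell^{2/3})$.

*Case $p_b\ge\ell^2$.* Here $m_b\ge\mu_2-1$, so
$$z_{1b}^2\ge\frac{M^2}{1/p+\ell^{-2}}\ge\ell+\ell^{2/3}-1.$$
Therefore $g_1\le T^{-1/2}\exp(-\ell^{2/3}/3)$, whereas $\rho\ge(2T)^{-1/2}\ell^{-26}$.

In both cases $g_1<2\rho/\Gamma$ for large $T$. Since $m_j-m_1\ge1$, (3.5) forces $\pi_1=0$. ∎

**Claim 4.5.** $\Pr[\mathtt{Fail}_1\cap\mathtt{Fail}_2]\ge T^{-1/2}\exp(-C\ell^{2/3})$.

*Proof.* By (3.1), $\Pr[\mathtt{Fail}_1]=\bar\Phi(x)$ with $x=(pM+O(k))/\sqrt k$. We have
$$x^2=(1+\kappa_1/k)\,pM^2+O(pM+k)=\ell+O(\ell^{2/3}).$$
So (3.2) gives the stated bound for $\mathtt{Fail}_1$ alone. By Lemma 4.2, $\Pr[\mathtt{Fail}_2]\ge1/2$. The two events depend on different tapes and are therefore independent. ∎

On their intersection, at least $T-k\ge T/2$ rounds each cost $\Delta_2$ or more. The theorem follows. ∎

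## 5 Matching bounds on every instance

We now show that the failure above is tight, and that it is the only way IDS exceeds the Lai–Robbins bound.

**Theorem 5.1.** *Fix a Gaussian instance and an independent Gaussian prior.*

*(a) If the highest and the second-highest mean each belong to a single arm, then $\mathrm{Regret}(T)/\ln T\to\mathrm{LR}(\mu)$.*

*(b) If the best arm is unique and the second-highest mean is shared, then $\mathrm{Regret}(T)=\sqrt T\exp(-\Theta(\ln^{2/3}T))$.*

*(c) If there are two or more optimal arms, then $\mathrm{Regret}(T)/\ln T\to\frac12\mathrm{LR}(\mu)$.*

**Discussion.** Part (c) does not contradict Lai and Robbins, because IDS is not consistent. Parts (b) and (c) have the same cause. While the top arms appear tied, IDS dismisses any other arm once its posterior probability falls to about $T^{-1/2}$ rather than $T^{-1}$. This halves the cost when the dismissal is correct and gives polynomial regret when it is not.

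Throughout the proof, $\epsilon>0$ is small enough that any two distinct means differ by at least $5\epsilon$.

### 5.1 Clean events

Fix a large horizon $\tau$, and let $\ell=\ln\tau$. For each round $t$, put $u_t=\sum_a\pi_a/p_a$. Let $\mathtt{Clean}_\tau$ be the event that $\mathtt{Corr}_a(5\sqrt\ell,\tau)$ holds for all arms and $\sum_{t\le\tau}u_t\le C_0\ell$.

**Claim 5.2.** *For a suitable constant $C_0$, $\Pr[\mathtt{Clean}_\tau]\ge1-\tau^{-3}$.*

*Proof.* Lemma 4.2 handles the corridors. Let $\kappa_0=\min_a\kappa_a$ and $X_t=\kappa_0/p_{a_t}\in[0,1]$. The conditional mean of $X_t$ is $\kappa_0u_t$, and $\sum_{t\le\tau}X_t\le C\ell$ surely.

Since $e^{-x}\le1-x/2$ on $[0,1]$, the process $\exp\sum_t(\kappa_0u_t/2-X_t)$ is a supermartingale. By Markov's inequality, its exponent at time $\tau$ exceeds $4\ell$ with probability at most $\tau^{-4}$. ∎

Call an arm *heavy* in round $t\le\tau$ if $N_a(t)\ge\ell^2$, and *light* otherwise. A light arm has $p_a\le2\ell^2$. Under $\mathtt{Clean}_\tau$, a heavy arm has $|m_a-\mu_a|\le\epsilon$. Call a round *tied* if its leader is heavy and shares its true mean with another arm, and *untied* otherwise.

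**Claim 5.3.** *Under $\mathtt{Clean}_\tau$, every round has $\rho_t^2\le Cu_t$, and*
$$\sum_{t\le\tau}\rho_t^2\le C\ell,\qquad\sum_{\text{untied }t\le\tau}\rho_t\le C\ell^4.\tag{5.1}$$

*Proof.* By (3.6) and Lemma 3.1,
$$\rho^2\le2\Gamma Hu_t.\tag{5.2}$$
Since $H\le\ln K$, the first two assertions follow.

Now take an untied round and an arm $a\ne j$, and write $z=z_{aj}$, $s=s_{aj}$. If $z>3\sqrt\ell$, then $\bar\Phi(z)\le\tau^{-4}$.

Suppose instead that $z\le3\sqrt\ell$. We check that $1/s\le2\ell$. This is immediate if $a$ or $j$ is light. If both are heavy, their true means differ, so $m_j-m_a\ge\epsilon$ and $1/s\le z/\epsilon\le2\ell$. By (3.2) and (3.3),
$$\bar\Phi(z)\le C(1+z)^2\psi(z)\le C\ell\rho/s\le C\ell^2\rho.$$

Summing over $a$, the probability $q=1-\alpha_j$ satisfies $q\le C\ell^2(\rho+\tau^{-4})$. By Fano's inequality,
$$H\le h(q)+q\ln K\le C\ell\,(q+\tau^{-4})\le C\ell^3(\rho+\tau^{-4}).$$
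With (5.2), either $\rho\le\tau^{-4}$ or $\rho\le C\ell^3u_t$. Sum over the untied rounds. ∎

An *anchor* of a round is a heavy arm $b$ with $m_j\le m_b+\epsilon$.

**Claim 5.4.** *Under $\mathtt{Clean}_\tau$, all but $C\ell^4$ rounds $t\le\tau$ have an anchor. If $b$ is an anchor, then*
$$\rho\ge\mathbb E_t(\theta_i-\mu_b-3\epsilon)^+\quad\text{for every arm }i\ne b.\tag{5.3}$$

*Proof.* All but $C_0\ell^4$ rounds have $u_t\le\ell^{-3}$. In such a round, $\pi$ puts mass at most $2\ell^2u_t\le1/2$ on light arms. By (3.4), some heavy arm $b$ has $m_j-m_b\le2\rho\le C\sqrt{u_t}\le\epsilon$.

For (5.3), first let $i\ne j$. By independence and Jensen's inequality, $\rho\ge\mathbb E_t(\theta_i-m_j)^+$, and $m_j\le\mu_b+2\epsilon$.

If $i=j$, the same reasoning and the symmetry of $\theta_j$ about $m_j$ give
$$\rho\ge\mathbb E_t(m_b-\theta_j)^+=\mathbb E_t\big(\theta_j-(2m_j-m_b)\big)^+.$$
Here $2m_j-m_b\le\mu_b+3\epsilon$. ∎

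### 5.2 Optimal arms are rarely neglected

Let $\delta_a$ be the infimum, over $k\ge0$, of the posterior probability of $\{\theta_a\ge\mu_a-\epsilon\}$ after $k$ samples of arm $a$. The variables $\delta_a$ depend on different tapes, so they are independent.

**Lemma 5.5.** *For all large $x$, $\Pr[\delta_a\le e^{-x}]\le\exp(-x-c\,x^{2/3})$.*

Let $\mathtt{Neglect}_\tau$ be the event that every optimal arm has $N_a(\tau)<\ln^2\tau$.

**Lemma 5.6.** *For large $\tau$,*
$$\Pr[\mathtt{Neglect}_\tau]\le\tau^{-\gamma}\exp(-c\ln^{2/3}\tau),$$
*where $\gamma=1/2$ in case (b) and $\gamma=1$ in cases (a) and (c).*

*Proof.* Assume $\mathtt{Neglect}_\tau$ and $\mathtt{Clean}_\tau$. By Claim 5.4, some arm $b$ is an anchor in at least $\tau/(2K)$ rounds. This arm is suboptimal, because it becomes heavy. In each of these rounds, (5.3) gives $\rho\ge\epsilon\delta_i$ for every arm $i$ with $\mu_i>\mu_b$.

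Suppose no other arm has mean $\mu_b$. In the rounds under consideration, a heavy leader satisfies $|\mu_j-\mu_b|\le3\epsilon$, and hence is $b$ itself. So these rounds are untied. The second bound in (5.1) gives $\delta_i\le C\ell^4/\tau$ for each optimal arm $i$. By Lemma 5.5, this has probability at most $\tau^{-1}\exp(-c\ell^{2/3})$.

Suppose instead that $b$ shares its mean, and let $w\ge1$ arms be strictly better than $b$. The first bound in (5.1) gives $\delta_i\le C\sqrt{\ell/\tau}$ for all $w$ of them. By independence and Lemma 5.5, this has probability at most $\tau^{-w/2}\exp(-c\ell^{2/3})$. The value $w=1$ occurs only in case (b).

A union bound over $b$ and Claim 5.2 complete the proof. ∎

Put $S(T)=\sum_{t\le T}\Pr[\mathtt{Neglect}_t]$. In cases (a) and (c), $S(T)$ is bounded. In case (b), splitting the sum at $\sqrt T$ gives $S(T)\le\sqrt T\exp(-c\ln^{2/3}T)$ for large $T$.

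### 5.3 Proof of Theorem 5.1: upper bounds

Fix a suboptimal arm $a$ and $\eta\in(0,1)$. Decrease $\epsilon$ until
$$(1+\eta)(\Delta_a-2\epsilon)^2\ge(1+\tfrac34\eta)\Delta_a^2,\qquad(1-\eta)(\Delta_a+3\epsilon)^2\le(1-\tfrac12\eta)\Delta_a^2.\tag{5.4}$$
Let $n(t)=2(1+\eta)\ln t/\Delta_a^2$, and let $t_0$ be a large constant. Call a round $t\ge t_0$ *regular* if both of the following hold:

- $m_a\le\mu_a+\epsilon$;
- some optimal arm $o$ has $N_o(t)\ge\ln^2t$ and $m_o\ge\mu^*-\epsilon$.

The expected number of pulls of $a$ in the other rounds up to $T$ is at most
$$t_0+S(T)+\sum_tt^{-3}+\sum_{k\ge0}\Pr[m_a(k)>\mu_a+\epsilon]\le S(T)+C.$$

In a regular round, $m_j-m_a\ge3\epsilon$ and
$$z_{ao}^2\ge\frac{(\Delta_a-2\epsilon)^2}{1/N_a(t)+\ln^{-2}t}.\tag{5.5}$$
If also $N_a(t)\ge n(t)$, then (5.4) gives $z_{ao}^2/2\ge(1+\eta/2)\ln t$. Lemma 3.1 and (3.3) then give $g_a\le t^{-1-\eta/3}$. Combining (3.4) and (3.5),
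$$\pi_a\le\frac{\Gamma g_a}{2(m_j-m_a)^2}\le C\,t^{-1-\eta/3},$$
which is summable.

Call a pull of $a$ *ordinary* if its round is regular and $N_a(t)<n(t)$. We have shown that the expected number of other pulls is at most $S(T)+C$. There are at most $n(T)+1$ ordinary pulls, so
$$\mathbb E[N_a(T+1)]\le n(T)+S(T)+C.$$
This proves the upper bound in (b). Letting $\eta\to0$ proves the upper bound in (a).

For (c), let $\mathcal C$ be the event that all arms satisfy $\mathtt{Corr}(L_T,T)$. We claim that on $\mathcal C$, every ordinary pull has $N_a(t)<n(T)/2$. For $t\le\sqrt T$, this holds because $n(t)\le n(T)/2$.

Consider a regular round $t\in(\sqrt T,T]$ with $N_a(t)\ge n(T)/2$. By (5.4) and (5.5), $z_{ao}^2/2\ge(\frac12+\frac\eta4)\ln T$, so $g_a\le T^{-1/2-\eta/5}$. On the other hand, some optimal arm differs from the leader. Lemma 4.3 therefore gives $\rho\ge(2T)^{-1/2}\ln^{-26}T$. By (3.5), $\pi_a=0$, which proves the claim.

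Since $\mathcal C$ fails with probability at most $C\ln^{-4}T$, we get $\mathbb E[N_a(T+1)]\le n(T)/2+C$. This is the upper bound in (c).

### 5.4 Proof of Theorem 5.1: lower bounds

The lower bound in (b) is Theorem 4.1. Let $\omega=1$ in case (a) and $\omega=1/2$ in case (c). Keep $a,\eta,\epsilon$ as above, and put $n=2\omega(1-\eta)\ln T/\Delta_a^2$. It suffices to show that $N_a(T+1)>n$ with probability tending to one.

Assume $\mathtt{Clean}_T$, $\mathtt{Corr}_a(L_T,T)$ and the complement of $\mathtt{Neglect}_{\lceil T/2\rceil}$. Their joint probability tends to one. Suppose that $N_a(T+1)\le n$. Then arm $a$ is always light, so it is never an anchor. In every round that has an anchor, (5.3) gives
$$\rho\ge\mathbb E_t(\theta_a-\mu^*-3\epsilon)^+\ge\frac{\psi\big(\sqrt{\kappa_a+n}\,(\Delta_a+3\epsilon)+L_T\big)}{\sqrt{\kappa_a+n}}\ge T^{-\omega(1-\eta/3)}.$$
The last step uses (3.2) and (5.4).

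In case (c), at least $T/2$ rounds have an anchor. Thus $\sum_t\rho_t^2\ge T^{\eta/3}/2$, contradicting (5.1).

In case (a), the optimal arm has posterior mean at least $\mu^*-\epsilon$ in all rounds $t\in[\lceil T/2\rceil,T]$. A heavy leader in such a round must be this arm, so the round is untied. At least $T/3$ of these rounds have an anchor. Their values of $\rho_t$ sum to at least $T^{\eta/3}/3$, again contradicting (5.1). ∎

## 6 Learning failures for Bernoulli rewards

The failure does not rely on unbounded noise. Let the rewards be Bernoulli and the priors independent and uniform on $[0,1]$. Now $Y_a$ is Bernoulli with mean $\theta_a$, and IDS is otherwise defined as before.

**Theorem 6.1.** *Let $K=3$ and $1>\mu_1>\mu_2=\mu_3=\mu>0$. Then*
$$\mathrm{Regret}(T)\ge T^{1-\beta-o(1)},\qquad\text{where }\ \beta=\frac{\ln(1-\mu_1)}{2\ln(1-\mu)}.$$

**Remark.** The bound is polynomial whenever $(1-\mu)^2<1-\mu_1$. For the means $(0.3,0.2,0.2)$ we have $\beta<0.8$.

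*Proof.* Pinsker's inequality and data processing give $2v_a\le I_t(A^*;Y_a)\le I_t(A^*;\theta_a)$. Inequalities (A.1) and (A.2) in the appendix use only the independence of the arms. Hence $v_a\le g_a\le h(\alpha_a)$ for both versions, and Lemma 3.2 holds with $\Gamma=3$.

Fix $0<\eta<\min\{\mu/2,1/4\}$, and let
$$k=\left\lceil\frac{(\frac12+2\eta)\ln T}{\ln(1/(1-\mu+\eta))}\right\rceil.$$
Let $\mathtt{Fail}_1$ be the event that the first $k$ rewards of arm 1 are zero. Let $\mathtt{Fail}_2$ be the event that, for arms 2 and 3 and all $N\ge1$, the average $\hat\mu$ of the first $N$ rewards satisfies
$$|\hat\mu-\mu|\le C_1N^{-1/2}\ln^{1/4}(N+2).$$
By the law of the iterated logarithm, $\Pr[\mathtt{Fail}_2]\ge1/2$ for some constant $C_1$.

Assume both events, and consider a round $t\le T$ in which arm 1 has exactly $k$ samples. Then $m_1=1/(k+2)$ and $\mathbb P_t[\theta_1>x]=(1-x)^{k+1}$. Put $n=1+\max\{N_2(t),N_3(t)\}\le T$. We show that $\pi_1=0$.

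After $N\ge1$ samples, the posterior density $f$ of an arm satisfies
$$\sqrt{N/2}\;e^{-ND}\le f(x)\le(N+1)\,e^{-ND},$$
where $D$ is the Bernoulli divergence $\mathrm{KL}(\hat\mu\,\|\,x)$. This follows from the standard bounds on binomial coefficients (Cover and Thomas, 2006). Also $2(\hat\mu-x)^2\le D\le(\hat\mu-x)^2/(x(1-x))$.

For $b\in\{2,3\}$, let $w_b=\frac12\min\{\mu,1-\mu\}/\sqrt{N_b(t)+1}$. The lower bound on $f$ shows that each of the intervals $[\mu-w_b,\mu]$ and $[\mu+w_b/2,\mu+w_b]$ has posterior mass at least $c\exp(-C\sqrt{\ln(n+1)})$. So if arms 2 and 3 are the leader $j$ and the other arm $i$, in either order, then
$$\rho\ge\mathbb E_t(\theta_i-\theta_j)^+\ge c\,n^{-1/2-\eta}.\tag{6.1}$$

Let $b\in\{2,3\}$ be an arm with $n-1$ samples, and let $n_0$ be a large constant.

*Case $n>n_0$.* Arm $b$ has average at least $\mu-\eta/2$ and posterior mean at least $\mu/2$. For large $T$, it follows that $m_j-m_1\ge\mu/4$, so (6.1) applies. By the upper bound on $f$,
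$$\alpha_1\le\mathbb P_t[\theta_1>\mu-\eta]+\mathbb P_t[\theta_b\le\mu-\eta]\le T^{-1/2-2\eta}+n\,e^{-(n-1)\eta^2/2}\le2n^{-1/2-2\eta}.$$
Thus $g_1\le Cn^{-1/2-2\eta}\ln n$. Once $n_0$ is large enough, (6.1) and (3.5) give $\pi_1=0$.

*Case $n\le n_0$.* Here $m_b\ge1/(n_0+1)$. For large $T$, both $m_j-m_1$ and $\rho$ are therefore bounded below by constants. The density of $\theta_b$ is at most $n_0$, so
$$\alpha_1\le\mathbb E_t(1-\theta_b)^{k+1}\le n_0/(k+2),$$
which tends to zero. Again (3.5) gives $\pi_1=0$.

Hence arm 1 is chosen at most $k$ times. The two events are independent, so
$$\mathrm{Regret}(T)\ge\tfrac12(\mu_1-\mu)(T-k)(1-\mu_1)^k.$$
Letting $\eta\to0$ proves the theorem. ∎

## 7 Conclusions and open questions

We have determined the asymptotic regret of IDS on every Gaussian instance with independent Gaussian priors. It meets the Lai–Robbins bound unless there is a tie for first or second place. A tie for first place halves the regret, and a tie for second place raises it to $T^{1/2-o(1)}$.

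Our bounds are asymptotic, and we do not estimate the horizon at which the failure starts to dominate the regret. For Bernoulli rewards we prove only the negative result, and matching upper bounds remain open. Correlated priors are also open, since our bound on the information gain of an unlikely arm uses independence. Finally, one could ask whether a different learning target than $A^*$, one that does not distinguish equally good arms, restores consistency.

## A Probability tools

### A.1 Proof of (3.2)

The upper bound is Chernoff's. For $0\le y\le1/(1+z)$, the normal density satisfies $\phi(z+y)\ge e^{-3/2}\phi(z)$. Integrating $\phi(z+y)$ and $y\,\phi(z+y)$ over this range gives the two lower bounds. ∎

### A.2 Proof of Lemma 3.1

All quantities refer to the current posterior. Let $J_a=I(A^*;\theta_a)$, so that $J_a\le H$. The best arm $B$ among the arms other than $a$ is independent of $\theta_a$. Moreover, $A^*$ is determined by $B$ and the indicator of $\{A^*=a\}$. The chain rule therefore gives
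$$J_a\le h(\alpha_a).\tag{A.1}$$

Any distribution with mean $x$ has divergence at least $(x-m)^2/(2\sigma^2)$ from $\mathcal N(m,\sigma^2)$. Apply this to the laws of $\theta_a$ and of $Y_a$ given $A^*$, and average. We obtain
$$v_a\le\frac{2J_a}{p_a},\qquad I(A^*;Y_a)\ge\frac{v_a}{2(1+1/p_a)}.$$

The entropy power inequality (Cover and Thomas, 2006) states that $e^{2\,\mathrm{ent}(X+Z)}\ge e^{2\,\mathrm{ent}(X)}+e^{2\,\mathrm{ent}(Z)}$ for independent $X,Z$, where ent is differential entropy. Apply it to $Y_a=\theta_a+Z$ conditionally on $A^*$. Then average, using the convexity of $x\mapsto\ln(e^x+1)$. With $w=1/(p_a+1)$, this gives
$$e^{-2I(A^*;Y_a)}\ge w\,e^{-2J_a}+1-w\ge e^{-2wJ_a}.$$
So $I(A^*;Y_a)\le J_a/(p_a+1)$, the standard strong data processing inequality for the Gaussian channel. This proves the upper bound on $g_a$ for both versions.

The remaining argument is due to Russo and Van Roy (2016). Let $d_a=\mathbb E_t[\theta_a\mid A^*=a]-m_a$. This is positive, because $\mathbb P_t[A^*=a\mid\theta_a]$ is strictly increasing in $\theta_a$. Thus $v_a\ge\alpha_ad_a^2>0$, and $g_a>0$. By Cauchy–Schwarz,
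$$(\alpha\cdot r)^2=\Big(\sum_a\alpha_ad_a\Big)^2\le K\sum_a\alpha_a^2d_a^2\le K\,(\alpha\cdot v).\tag{A.2}$$
IDS does at least as well as the distribution $\alpha$. So we can take $\Gamma=2K(1+1/\min_a\kappa_a)$. ∎

### A.3 Proof of Lemma 4.2

Ville's inequality says that a nonnegative martingale started at 1 ever reaches a level $y$ with probability at most $1/y$. Applied to $\exp(\lambda W_a(k)-\lambda^2k/2)$ with $\lambda=\pm x/n$, it gives
$$\Pr\Big[\max_{k\le n}|W_a(k)|\ge x\Big]\le2e^{-x^2/(2n)}.$$
Use this with $n=2^i$ and $x=y\,2^{(i-1)/2}$, for $0\le i\le\lceil\log_2T\rceil$. Except with probability $C(\ln T)e^{-y^2/4}$, we get $|W_a(k)|\le y\sqrt k$ for all $k\le T$.

By (3.1), the corridor then holds with $L=y+\sqrt{\kappa_a}\,|\nu_a-\mu_a|$. Finally, $y^2/4\ge L^2/5$ when $L\ge C$. ∎

### A.4 Proof of Lemma 5.5

We drop the index $a$, and write $p=\kappa+k$ and $B=\kappa|\nu-\mu|$. After $k$ samples, the posterior probability of $\{\theta\ge\mu-\epsilon\}$ is $\bar\Phi(z_k)$, where $z_k=\sqrt p\,(\mu-\epsilon-m(k))$.

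Let $y=\sqrt{2x}-1$. By (3.2), $\bar\Phi(y)>2e^{-x}$ for large $x$. So $\delta\le e^{-x}$ requires $z_k\ge y$ for some $k$. By (3.1), this implies
$$-W(k)\ge y\sqrt p+\epsilon p-B,$$
which is impossible for $k=0$ when $x$ is large.

For $k\ge1$, concavity gives $\sqrt{1+\kappa/k}\ge1+c/k$. Hence
$$-\frac{W(k)}{\sqrt k}\ge y+\frac{cy}k+\epsilon\sqrt k-B\ge y+c'y^{1/3}+\frac\epsilon2\sqrt k.$$
For the last step, use the term $cy/k$ if $k\le y^{2/3}$, and half of the term $\epsilon\sqrt k$ otherwise.

By (3.2), this event has probability at most $\exp(-y^2/2-c'y^{4/3}-\epsilon^2k/8)$. Sum over $k$, and note that $y^2/2\ge x-\sqrt{2x}$ and $y^{4/3}=\Theta(x^{2/3})$. ∎
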